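\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand\bC{\mathbb{C}}
\newcommand\bH{\mathbb{H}}
\newcommand\bI{\mathbb{I}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bT{\mathbb{T}}
\newcommand\Zp{{\mathbb{Z}_p}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\gd{\mathfrak{d}}
\newcommand\gm{\mathfrak{m}}
\newcommand\sH{\mathscr{H}}
\newcommand\HH{\mathrm{H}}
\newcommand\MS{\mathrm{MS}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spe}{sp}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{theorem}[subsubsection]{Theorem}
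\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[Interpolation for congruence ideals]{A short proof of the interpolation formula for congruence ideals of Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maksoud's theorem that the congruence ideal of a Hida family has a generator which interpolates Petersson norms divided by canonical periods. The interpolation in all weights comes from one congruence between measures on $1+p\Zp$. No control theorem for cohomology is needed beyond weight two.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Hida \cite{Hid81}, congruences between a newform $f$ and other cusp forms have been measured by the ratio
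\begin{equation}\label{eq:ratio}
\frac{\langle f,f\rangle}{\Omega_f^+\Omega_f^-}
\end{equation}
of its Petersson norm to the product of its Shimura periods. When $f$ moves in an ordinary family $F$, Hida \cite{Hid88a} compared \eqref{eq:ratio} in certain cases, and up to a unit depending on $f$, with the value at $f$ of a generator of the congruence ideal of $F$. Bella\"iche \cite{Bel21} used a scalar product of Kim to obtain an adjoint $p$-adic $L$-function on the eigencurve, with an interpolation formula at crystalline points. Maksoud \cite{Mak23} proved an exact formula at every arithmetic point of $F$, in which all the periods come from one pair of classes in $\Lambda$-adic cohomology. Our purpose is to give a simpler proof of this theorem.

Fix a prime $p\geq5$, an integer $N\geq 1$ prime to $p$, and an identification of $\overline{\bQ}_p$ with $\bC$. Put $U_r=1+p^r\Zp$ and $\Lambda=\Zp[[U_1]]$. Let $F$ be a primitive Hida family of tame level $N$, defined over a normal domain $\bI$ which is finite and flat over $\Lambda$. The hypothesis on its residual Galois representation is
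\begin{equation}\tag{CR}\label{CR}
\overline\rho_F\text{ is absolutely irreducible and $p$-distinguished.}
\end{equation}
A $\Zp$-algebra map $\nu\colon\bI\to\overline{\bQ}_p$ is arithmetic of weight $(k,\varepsilon)$ if $\nu([u])=u^{k-2}\varepsilon(u)$ for $u\in U_1$, where $k\geq2$ and $\varepsilon$ has finite order. Its level is the least $r\geq1$ with $\varepsilon(U_r)=1$. The specialization $f=\nu(F)$ is a normalized eigenform of weight $k$ on $\Gamma_1(Np^r)$, and $\alpha=a_p(f)$ is a unit. Let $f^\circ$ be its newform. By \cite[Thm.~4.1]{Hid88b}, there are two cases.
\begin{itemize}
\item $f=f^\circ$ is new of level $Np^r$. We put $\cE_p(\ad f^\circ)=1$.
\item $r=1$, $f^\circ$ has level $N$, and $f(z)=f^\circ(z)-\beta f^\circ(pz)$, where $\beta=a_p(f^\circ)-\alpha$ is the non-unit root of the Hecke polynomial at $p$. We put
\[\cE_p(\ad f^\circ)=\alpha(p-1)\Big(1-\frac\beta\alpha\Big)\Big(1-\frac{\beta}{p\alpha}\Big).\]
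\end{itemize}

\begin{THM}[{Maksoud \cite[Thm.~2.3.7]{Mak23}}]\label{thm:A}
Under \eqref{CR}, the congruence ideal of $F$ has a generator $L_p(\ad F)\in\bI$ such that
\[
\nu(L_p(\ad F))=p^{r-1}\alpha^r\,w(f^\circ)\,\cE_p(\ad f^\circ)\cdot i(-2i)^k\,
\frac{\langle f^\circ,f^\circ\rangle}{\Omega^+_{f^\circ}\Omega^-_{f^\circ}}
\]
for every arithmetic $\nu$ of weight $(k,\varepsilon)$ and level $r$, where $f=\nu(F)$.
\end{THM}

Here $w(f^\circ)$ is the Atkin-Lehner pseudo-eigenvalue. As in \cite{Mak23}, the periods at all $\nu$ are determined at once by an arbitrary choice of bases $\xi_F^\pm$ of the two $F$-eigenspaces in the cohomology of the modular tower. See Definition~\ref{def:periods}, and Remark~\ref{rem:conventions} for the normalizations.

We keep two inputs of \cite{Mak23}, both about cohomology with constant coefficients: Hida's control theorem in weight two, and the freeness theorem of Wiles and Emerton-Pollack-Weston on which the definition of the periods rests. The proof in \cite{Mak23}, the only one we know, also uses:
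\begin{itemize}
\item Ohta's interpolation theorem for Poincar\'e pairings and his control theorem in weight $k$ \cite[Thms.~4.2.5 and 1.4.3]{Oht95};
\item Hida's theorem that the Atkin-Lehner operator matches the ordinary and anti-ordinary lattices in weight $k$ \cite{Hid88a};
\item Hida's control of eigenspaces and his formula for $p$-stabilized forms \cite[Thm.~4.2 and (9.5)]{Hid88b};
\item an appendix on duality for congruence modules.
\end{itemize}
We appeal to none of these, mainly because of two observations.

The first is that sorting the matrices of $\Gamma_1(N)\mat0{-1}N0^{-1}$ by their lower left entry turns the cup product in weight $k$ into a measure $\mu_k$ on $U_1$. These matrices are $p$-integral. The distribution relation is just the partition of a congruence class, and reduction modulo $p^r$ gives $\mu_k=u^{k-2}\mu_2$. The second is that $\xi_F^\pm$ pairs to a unit with a generator of the cohomology of the opposite sign. This remains true after specialization, and it forces the specialized class to generate its eigenlattice. So the specialization maps never have to be shown to be surjective.

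The pairing that we obtain is Ohta's, and evaluating it on $\xi_F^\pm$ is Maksoud's idea. A generalization of Ohta's pairing to other groups is given by Krekov \cite{Kre26}, and related pairings on distributions appear in \cite{Bel21,BSV22}. The comparison of weights modulo $p^r$ goes back to Shimura, Hida and Ohta, and our use of it imitates Mazur's Bernoulli measures \cite[Ch.~2]{Lan90}. The Gorenstein argument of \S\ref{sec:values} is classical (\textit{cf.}\ \cite{Hid88a,Wil95}).

In \S\ref{sec:symbols} we compute a cup product, and in \S\ref{sec:families} we define the specialization maps. The measures are constructed in \S\ref{sec:measure}, and Theorem~\ref{thm:A} is proved in \S\ref{sec:values}. The applications of $L_p(\ad F)$ in \cite[\S3]{Mak23}, to changes of tame level and to Selmer groups, are not reproved here.

\subsection*{Notations}
Operators written after a bar are composed from left to right. We put $\Delta_r=\Gamma_1(Np^r)$, $\tau_M=\mat0{-1}M0$ and $\iota=\mat100{-1}$. In weight $k$ we write $n=k-2$, $h^c(z)=\overline{h(-\bar z)}$, and $(h|g)(z)=\det(g)^{k-1}(cz+d)^{-k}h(gz)$ for $g=\mat abcd$. If $f^\circ$ has level $M$, then $f^\circ|\tau_M=w(f^\circ)(f^\circ)^c$. The Petersson product on $\Gamma$ is $\int_{\Gamma\backslash\sH}h_1\overline{h_2}\,y^{n}dx\,dy$, halved if $-1\in\Gamma$ (this only occurs in level $N\leq2$). The norm of $f^\circ$ is taken on $\Gamma_1(M)$.

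\section{Construction of the generator}

\subsection{Modular symbols and Petersson norms}\label{sec:symbols}
Let $k\geq2$ and $r\geq1$. Let $V_k$ be the $\Zp$-span of the monomials $\binom njX^jY^{n-j}$, with the action $(P|g)(X,Y)=P(aX+bY,cX+dY)$. The identity
\[[(aX+bY)^n,(cX+dY)^n]=(ad-bc)^n\]
defines a $\Zp$-valued bilinear form on $V_k$, which $g$ multiplies by $\det(g)^n$. Let $\cD$ be the group of degree zero divisors on $\mathbb P^1(\bQ)$. Matrices act on $\Hom(\cD,V_k)$ by $(x|g)(D)=x(gD)|g$, after inverting $p$ if $g$ is not $p$-integral. By \cite[Prop.~4.2]{AS86},
\[\MS_k(r):=\Hom(\cD,V_k)^{\Delta_r}=\HH^1_c(\Delta_r\backslash\sH,V_k).\]

For a finite union $C$ of double cosets of $\Delta_r$, put $x|C=\sum_{g\in\Delta_r\backslash C}x|g$. This defines the Hecke operators $T_m$ and $T_m^*$ for all $m\geq1$. For $T_m^*$, the set $C$ consists of the integral matrices of determinant $m$ with bottom row $(0,1)$ modulo $Np^r$. We also have $\iota$, the operator $W$ given by $\tau_{Np^r}$, and for $u\in U_1$ the operator $\langle u\rangle$ given by any $\sigma_u\in\Gamma_1(N)$ congruent to $\mat{u^{-1}}00u$ modulo $p^r$. The operator $W^2$ is a scalar, and
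\begin{equation}\label{eq:W}
T_mW=WT_m^*,\qquad \langle u\rangle W=W\langle u\rangle^{-1},\qquad \iota W=(-1)^kW\iota.
\end{equation}
The trace $\Tr\colon\MS_k(r+1)\to\MS_k(r)$ commutes with $T_m^*$, $\langle u\rangle$ and $\iota$.

The cup product and $[\cdot,\cdot]$ give a $\Zp$-valued form $(\cdot,\cdot)_r$ on $\MS_k(r)$, which factors through parabolic cohomology. For this form, $\Tr$ is adjoint to the inclusion, $T_m^*$ to $T_m$, $\langle u\rangle$ to $\langle u\rangle^{-1}$, and $\iota$ to $(-1)^{k-1}\iota$. By \eqref{eq:W}, the form
\[B(x,y)=(x|W,y)_r\]
makes $T_m$ and $\langle u\rangle$ self-adjoint and satisfies $B(x|\iota,y|\iota)=-B(x,y)$.

For $h\in S_k(\Delta_r)$, integrating $h(z)(X-zY)^ndz$ between cusps gives a symbol $\delta(h)\in\MS_k(r)\otimes\bC$, and $\delta(h)|W=\delta(h|W)$. Put $\delta^\pm(h)=\delta(h)\pm\delta(h)|\iota$. If $h$ is a normalized eigenform, the Eichler-Shimura isomorphism shows that $\delta^\pm(h)$ is a basis of the space of symbols $x$ with $x|\iota=\pm x$ and $x|T_m=a_m(h)x$ for all $m$.

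The next formula is known (see \cite[Prop.~2.1.5]{Mak23} and \cite[(9.5)]{Hid88b}). We prove it directly.

\begin{proposition}\label{prop:petersson}
For every arithmetic specialization $f$ of $F$,
\[B(\delta^+(f),\delta^-(f))=i(2i)^k\,w(f^\circ)\,\cE_p(\ad f^\circ)\,\langle f^\circ,f^\circ\rangle.\]
\end{proposition}

\begin{proof}
Let $h=f|W$. The left side is $2B(\delta(f),\delta^-(f))$. Holomorphic differentials have zero wedge product, and $\delta(f)|\iota$ is represented by $-f(-\bar z)(X-\bar zY)^nd\bar z$. So the left side equals
\[2\int_{\Delta_r\backslash\sH}h(z)f(-\bar z)(z-\bar z)^n\,dz\wedge d\bar z=i(2i)^k\langle h,f^c\rangle.\]
If $f=f^\circ$, then $h=w(f)f^c$ and we are done.

Otherwise, let $f'(z)=f^\circ(z)-\alpha f^\circ(pz)$. We have $h|T_p^*=\alpha h$, $f'|T_p=\beta f'$ and $\alpha\neq\beta$, so $\langle h,(f')^c\rangle=0$. Since $\alpha f-\beta f'=(\alpha-\beta)f^\circ$, we get
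\[\langle h,f^c\rangle=(1-\beta/\alpha)\langle h,(f^\circ)^c\rangle_{\Delta_1}
=(1-\beta/\alpha)\langle\Tr h,(f^\circ)^c\rangle_{\Gamma_1(N)},\]
where the trace is taken down to $\Gamma_1(N)$. Put $h^\circ=f^\circ|\tau_N$. From $f=f^\circ-\beta p^{1-k}f^\circ|\mat p001$ we find $h=h^\circ|\mat p001-p^{-1}\beta h^\circ$. Both terms are invariant under $\Gamma_1(N)\cap\Gamma_0(p)$, so
\[\Tr h=(p-1)\big(h^\circ|T_p^*-(p+1)p^{-1}\beta h^\circ\big)=(p-1)(\alpha-p^{-1}\beta)h^\circ.\]
Here $T_p^*$ is taken in level $N$, where it multiplies $h^\circ$ by $\alpha+\beta$. As $h^\circ=w(f^\circ)(f^\circ)^c$, the formula follows.
\end{proof}

\subsection{Specialization in Hida families}\label{sec:families}
Let $(\bT,\gm)$ be the local factor attached to $F$ of Hida's ordinary cuspidal Hecke algebra of tame level $N$. It is generated over $\Lambda$ by the $T_m$. It acts on
\[\bH=\varprojlim_r\bH_r,\qquad \bH_r=\HH^1(X_1(Np^r)(\bC),\Zp)_\gm,\]
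where the limit is taken along traces, $T_m$ acts as $T_m^*$, and $[u]\in\Lambda$ acts as $\langle u\rangle^{-1}$. By Poincar\'e duality, $\bH$ is also the $\gm$-part of the homology of the tower. Let $\bH^\pm$ be its eigenspaces for $\iota$. Here are our two inputs.

\begin{theorem}[Hida; Wiles, Emerton-Pollack-Weston]\label{thm:input}\
\begin{enumerate}
\item $\bH$ is free of finite rank over $\Lambda$, and the projection induces an isomorphism $\bH\otimes_\Lambda\Zp\simeq\bH_1$, where $\Lambda\to\Zp$ is the augmentation.
\item Under \eqref{CR}, $\bH^+$ and $\bH^-$ are free of rank one over $\bT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Thm.~3.1]{Hid86}. Part (2) is \cite[Prop.~3.3.1]{EPW06} (Prop.~4.1.1 in the arXiv version), which rests on \cite[Thm.~2.1]{Wil95}.
\end{proof}

The kernel of the surjection $\MS_2(r)\to\HH^1(X_1(Np^r)(\bC),\Zp)$ is Eisenstein, and $\overline\rho_F$ is absolutely irreducible. We may therefore regard $\bH_r$ as the $\gm$-part of $\MS_2(r)$, and $x\in\bH$ as a trace-compatible sequence of symbols $x_r\colon\cD\to\Zp$.

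\begin{lemma}\label{lem:moments}
For $x\in\bH$ and $k\geq2$, there is a unique trace-compatible sequence $x_{k,r}\in\MS_k(r)$, $r\geq1$, such that
\begin{equation}\label{eq:moments}
x_{k,r}\equiv x_rY^n\pmod{p^r}.
\end{equation}
The map $x\mapsto x_{k,r}$ carries $T_m$, $[u]$ and $\iota$ to $T_m^*$, $u^n\langle u\rangle^{-1}$ and $(-1)^k\iota$.
\end{lemma}

\begin{proof}
The group $\Delta_s$ fixes $Y^n$ modulo $p^s$, so $x_sY^n$ is a $\Delta_s$-invariant symbol with values in $V_k/p^s$. The conditions say that, for each $s\geq r$, its trace to $\Delta_r$ is $x_{k,r}$ modulo $p^s$. These congruences are compatible because $\Tr x_{s+1}=x_s$, so they have a unique solution.

The operators $T_m^*$, $\langle u\rangle^{-1}$ and $\iota$ commute with traces. They are given by matrices with bottom row $(0,d)$ modulo $p^r$, where $d=1$, $u^{-1}$ and $-1$ respectively. Such a matrix multiplies $Y^n$ by $d^n$ modulo $p^r$, so the last claim follows from uniqueness.
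\end{proof}

This is Ohta's specialization map, also known as the moment map \cite{KLZ17}. We shall need neither its kernel nor its image.

Let $\nu$ be arithmetic of weight $(k,\varepsilon)$ and level $r$. Put
\[\spe_\nu(x)=x_{k,r}|W^{-1}\pi_\varepsilon,\qquad
\pi_\varepsilon=p^{1-r}\sum_{u\in U_1/U_r}\varepsilon(u)\langle u\rangle^{-1},\]
so that $\pi_\varepsilon$ is the projector onto the $\varepsilon$-eigenspace of $\MS_k(r)\otimes\bC$. By Lemma~\ref{lem:moments} and \eqref{eq:W}, the map $\spe_\nu$ commutes with $T_m$ and $\iota$, and carries $[u]$ to $\nu([u])$. It is continuous, so it extends $\nu$-linearly to
\[\cM=\bH\otimes_\Lambda\bI.\]

\subsection{A measure on $1+p\Zp$}\label{sec:measure}
For $u\in U_1$ and $r\geq1$, let
\[C_r(u)=\big\{\mat abcd\in\Gamma_1(N)\tau_N^{-1}\ :\ -c\equiv u\pmod{p^r}\big\}\subset\GL_2(\Zp).\]
This set is stable under $\Delta_r$ on both sides, since $\tau_N$ normalizes $\Gamma_1(N)$. Two of its elements lie in the same coset $\Delta_rg$ exactly when their bottom rows agree modulo $p^r$. Hence the matrices
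\[\sigma_u\tau_N^{-1}\mat1j01=\sigma_u\tau_{Np^r}^{-1}\mat1j0{p^r}\qquad(0\leq j<p^r),\]
whose bottom rows are congruent to $(-u,-uj)$, represent these cosets. As operators, we thus have
\begin{equation}\label{eq:C}
C_r(u)=\langle u\rangle W^{-1}T_p^r=W^{-1}\langle u\rangle^{-1}T_p^r.
\end{equation}

\begin{proposition}\label{prop:measure}
There is a perfect $\Lambda$-bilinear form $\{\cdot,\cdot\}\colon\bH\times\bH\to\Lambda$ such that
\begin{equation}\label{eq:interp}
\nu(\{x,y\})=p^{r-1}\big(x_{k,r},\spe_\nu(y)|T_p^r\big)_r
=p^{r-1}B\big(\spe_\nu(x),\spe_\nu(y)|T_p^r\big)
\end{equation}
for every arithmetic $\nu$ of weight $(k,\varepsilon)$ and level $r$. The elements of $\bT$ are self-adjoint for it, and $\bH^+$ and $\bH^-$ are isotropic.
\end{proposition}

\begin{proof}
Fix $x,y\in\bH$. For $k\geq2$, put
\[\mu_k(uU_r)=\big(x_{k,r},\,y_{k,r}|C_r(u)\big)_r\in\Zp.\]
Since $x_{k,r}$ and $y_{k,r}$ are traces from level $r+1$,
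\[\mu_k(uU_r)=\Big(x_{k,r+1},\sum_{g\in\Delta_{r+1}\backslash C_r(u)}y_{k,r+1}|g\Big)_{r+1}.\]
But $C_r(u)$ is the disjoint union of the $C_{r+1}(v)$ for $v\in uU_r/U_{r+1}$. So $\mu_k$ is a measure on $U_1$. We define $\{x,y\}=\mu_2\in\Lambda$.

Every $g\in C_r(u)$ satisfies $[Y^n,Y^n|g]=(-c)^n\equiv u^n$ modulo $p^r$. By \eqref{eq:moments}, the symbol $[Y^n,y_{k,r}|C_r(u)]$ is therefore congruent to $u^ny_r|C_r(u)$. By \eqref{eq:moments} for $x$ and the functoriality of the cup product in the coefficients,
\begin{equation}\label{eq:congruence}
\mu_k(uU_r)\equiv\big(x_r,[Y^n,y_{k,r}|C_r(u)]\big)_r\equiv u^n\mu_2(uU_r)\pmod{p^r}.
\end{equation}
This holds for all $r$, so Riemann sums give $\mu_k=u^n\mu_2$. Hence
\[\nu(\{x,y\})=\int_{U_1}\varepsilon(u)u^n\,d\mu_2(u)=\sum_{u\in U_1/U_r}\varepsilon(u)\mu_k(uU_r).\]
By \eqref{eq:C}, this is the first equality of \eqref{eq:interp}. The second holds because $\pi_\varepsilon$ is an idempotent which commutes with $T_p$ and is self-adjoint for $B$.

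An element of $\Lambda$ is determined by its arithmetic values. So bilinearity, self-adjointness and isotropy follow from \eqref{eq:interp} and the properties of $\spe_\nu$ and $B$.

By Theorem~\ref{thm:input}(1), perfectness can be checked under the augmentation, where the form becomes $(x_1,y_1|T_p^*W^{-1})_1$ on $\bH_1$. The form $(\cdot,\cdot|W^{-1})_1$ is perfect on $\HH^1(X_1(Np)(\bC),\Zp)$ by Poincar\'e duality. It makes the $T_m^*$ self-adjoint, so it is perfect on the local summand $\bH_1$. Finally, $T_p^*$ is invertible on $\bH_1$.
\end{proof}

\subsection{Periods and special values}\label{sec:values}
Put $\bT_\bI=\bT\otimes_\Lambda\bI$, and let $\lambda\colon\bT_\bI\to\bI$ be the $\bI$-algebra map with $\lambda(T_m)=a_m(F)$. For a $\bT_\bI$-module $M$, let $M[\lambda]$ be the submodule on which $\bT_\bI$ acts through $\lambda$. The congruence ideal of $F$ is $\lambda(\bT_\bI[\lambda])$. This agrees with \cite{Mak23}, where the congruence module is the cokernel of $\lambda\colon\bT_\bI[\lambda]\to\bI$.

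Extend $\{\cdot,\cdot\}$ to $\cM$, and fix $\bT$-bases $\xi^\pm$ of $\bH^\pm$.

\begin{proposition}\label{prop:generator}
The map $y\mapsto\{\xi^\mp,y\}$ is an isomorphism $\cM^\pm[\lambda]\simeq\bI$. For any $\bI$-bases $\xi_F^\pm$ of $\cM^\pm[\lambda]$, the element
\[L_p(\ad F):=\{\xi_F^+,\xi_F^-\}\]
generates the congruence ideal of $F$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:measure} identifies $\cM^\pm$ with $\Hom_\bI(\bT_\bI\xi^\mp,\bI)$ as a $\bT_\bI$-module. The $\lambda$-eigenvectors in the latter are the multiples of the form $t\xi^\mp\mapsto\lambda(t)$. This proves the first claim, and shows that
\begin{equation}\label{eq:unit}
\{\xi^\mp,\xi_F^\pm\}\in\bI^\times.
\end{equation}
Write $\xi_F^+=t_F\xi^+$. Then $t_F$ generates $\bT_\bI[\lambda]$, and $L_p(\ad F)=\lambda(t_F)\{\xi^+,\xi_F^-\}$ by self-adjointness.
\end{proof}

Fix such bases $\xi_F^\pm$. Let $\nu$ be arithmetic of weight $(k,\varepsilon)$ and level $r$, and put $f=\nu(F)$, $\cO=\nu(\bI)$ and
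\[\xi_f^\pm=(\pm1)^k\spe_\nu(\xi_F^\pm).\]
This symbol has sign $\pm$ and the Hecke eigenvalues of $f$. Applying $\nu$ to \eqref{eq:unit} and using \eqref{eq:interp}, we get
\begin{equation}\label{eq:unit2}
\big(\xi^\mp_{k,r},\,p^{r-1}\xi_f^\pm\big)_r\in\cO^\times.
\end{equation}
In particular, $\xi_f^\pm$ is a nonzero multiple of $\delta^\pm(f)$.

\begin{definition}\label{def:periods}
The canonical periods $\Omega_f^\pm\in\bC^\times$ attached to $\xi_F^\pm$ are given by $\delta^\pm(f)=\Omega_f^\pm\xi_f^\pm$. Following \cite[Rem.~2.3.6]{Mak23}, we put $\Omega_{f^\circ}^\pm=\Omega_f^\pm$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the generator of Proposition~\ref{prop:generator}. By \eqref{eq:interp},
\[\nu(L_p(\ad F))=(-1)^kp^{r-1}\alpha^rB(\xi_f^+,\xi_f^-)
=(-1)^kp^{r-1}\alpha^r\,\frac{B(\delta^+(f),\delta^-(f))}{\Omega_{f^\circ}^+\Omega_{f^\circ}^-}.\]
Proposition~\ref{prop:petersson} now gives the formula.
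\end{proof}

We check that these periods are $p$-normalized. Let $\cL$ be the image of $\MS_k(r)\otimes\cO$ in complex parabolic cohomology, and let $\ell^\pm$ be the line spanned there by $\delta^\pm(f)$.

\begin{proposition}\label{prop:integral}
We have $\ell^\pm\cap(\cL|\pi_\varepsilon)=\cO\xi_f^\pm$ and $\ell^\pm\cap\cL=p^{r-1}\cO\xi_f^\pm$.
\end{proposition}

\begin{proof}
It suffices to prove the inclusions
\[\cO\xi_f^\pm\subseteq\ell^\pm\cap(\cL|\pi_\varepsilon)\subseteq\ell^\pm\cap p^{1-r}\cL\subseteq\cO\xi_f^\pm.\]
For $y\in\bH$, \eqref{eq:C} gives $\spe_\nu(y)|T_p^r=y_{k,r}|C_r(1)\pi_\varepsilon$, and $C_r(1)$ is $p$-integral. So $\alpha^r\xi_f^\pm\in\cL|\pi_\varepsilon$, which gives the first inclusion. The second holds because $p^{r-1}\pi_\varepsilon$ preserves $\cL$. The third follows from \eqref{eq:unit2}, since $(\xi^\mp_{k,r},\cL)_r\subseteq\cO$.
\end{proof}

\begin{remark}\label{rem:conventions}
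Two points of normalization deserve mention.
\begin{enumerate}
\item The two eigenlattices of Proposition~\ref{prop:integral} coincide for $r=1$ but not for $r\geq2$, and \cite[\S2.3]{Mak23} does not distinguish them. The formula printed there, and proved here, is the one for the first lattice, which is generated by the specialization of $\xi_F^\pm$. Normalizing by the second lattice divides each period by $p^{r-1}$. The factor $p^{r-1}$ in Theorem~\ref{thm:A} must then be read as $p^{1-r}$.
\item The sign $(\pm1)^k$ in $\xi_f^\pm$ is a convention, chosen so that the constant is that of \cite[Thm.~2.3.7]{Mak23}. Without it, $(-2i)^k$ becomes $(2i)^k$. The introduction of \cite{Mak23} omits the factor $i$, which amounts to dividing every $\Omega_f^-$ by $i$.
\end{enumerate}
\end{remark}

\begin{remark}
One element of $\bT$ specializes to $L_p(\ad F)$ for all $F$ at once, as in \cite[Thm.~2.4.3]{Mak23}. This follows from Tate's description of the trace of a Gorenstein algebra \cite[Appendix]{MR70}. By perfectness there is $\gd\in\bT$ with $\Tr_{\bT/\Lambda}(t)=\{t\xi^+,\gd\xi^-\}$ for all $t\in\bT$. Given $F$, take $\xi_F^\pm=t_F\xi^\pm$, where $t_F$ is the generator of $\bT_\bI[\lambda]$ with $\{\xi^+,t_F\xi^-\}=1$. Multiplication by $t_F$ on $\bT_\bI$ is the map $t\mapsto\lambda(t)t_F$, whose trace is $\lambda(t_F)$. Therefore
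\[L_p(\ad F)=\lambda(t_F)=\{t_F\xi^+,\gd\xi^-\}=\lambda(\gd).\]
\end{remark}

\end{document}
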